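\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\svec}{\mathbf{s}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\pvec}{\mathbf{p}}
\newcommand{\bvec}{\mathbf{b}}
\newcommand{\tp}{\tilde{\mathbf{p}}}

\title{Persuading Voters by Hiding the State among Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an informed \emph{sender} who addresses many \emph{receivers} through one public channel.
Castiglioni and Gatti proved that this problem has a bi-criteria PTAS when the sender's utility is \emph{comparatively stable}, even if that utility depends on the state of nature.
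They used this theorem to study \emph{district-based} elections.
We give a short proof of it, which also lowers the constant in the exponent of the running time.
The sender mixes the true state with a few samples from the receivers' posterior and announces the histogram.
By symmetry, the new posterior is the histogram itself.
Fixing the true state fixes only one sample, so a single application of Hoeffding's inequality completes the argument.
Adding an elementary fact on correlating events, we also obtain self-contained proofs of their algorithmic results for private, public, and semi-public signaling in elections.
\end{abstract}

\section{Introduction}

Voters rarely observe the facts on which their choice depends, and whoever decides how these facts are reported has some power over the result of an election.
Bayesian persuasion \citep{KG11} measures this power when voters reason correctly about what they hear.
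If all the voters hear the same message, finding the best disclosure policy is computationally hard \citep{CCG20a}.
Positive results therefore allow small losses in the sender's objective and in the voters' incentives.

The standard route to such results is to replace each posterior belief with the empirical distribution of $q$ samples from it, and then to solve a linear program over all the empirical distributions.
The analysis is short when the sender's utility does not depend on the state of nature \citep{Cheng15,Xu20}.
The main theorem of \citet{CG21} gives a multiplicative guarantee for state-dependent utilities, and its proof is much longer.
The obstacle is that all of the sender's utility may come from states that almost never appear in the sample.
This leads to the question studied here: \emph{can state-dependent utilities be handled as easily as state-independent ones?}
They can, once the true state is made one of the samples.

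\paragraph{Original Contributions}
We give a new proof of the bi-criteria PTAS for comparatively stable, state-dependent utilities (Theorem~\ref{th:main}).
The original proof conditions on the number of times each state is sampled.
It then needs three auxiliary lemmas, four tail estimates, and a distinction between likely and unlikely states.
Our proof never estimates how often a state is sampled.
It consists of one symmetry observation and one use of Hoeffding's inequality (Lemma~\ref{lem:hide}), followed by a one-line computation, and it appears in full in the first part of Section~\ref{sec:public}.
The number of samples drops from $32\ln(4/\alpha)/\eps^2$ to $\lceil 2\ln(e/\alpha)/\eps^2\rceil$, where $\eps$ and $\alpha$ are accuracy parameters.

The same lemma applies state by state, so semi-public signaling needs no second decomposition lemma.
For completeness, we also derive the three algorithms of \citet{CG21} for elections, with proofs in the appendix.
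Theorems~\ref{th:private}--\ref{th:semi} and Corollary~\ref{cor:public} are their results and carry their numbers.
We rely only on the inequalities of Markov and Hoeffding and on the polynomial-time solvability of linear programs.

\paragraph{Related Works}
Approximating a distribution by a small sample goes back, in game theory, to \citet{Alt94} and \citet{LMM03}.
\citet{Cheng15} combine it with noise stability to compute signaling schemes with an additive loss.
\citet{Xu20} obtains multiplicative guarantees for state-independent utilities.
The linear program that we solve for public signaling is the one used in these works.
\citet{CCG20b} allow state-dependent utilities in quasi-polynomial time, and \citet{CG21} reach polynomial time under comparative stability.
Both papers condition on the empirical frequency of a state, as does the later decomposition theorem of \citet{CRMG22} for posted price auctions.
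We know of no earlier proof of Theorem~\ref{th:main} that avoids this step.

The closest precedent for our argument is due to \citet{DX16}.
To persuade one receiver under a black-box prior, they insert the true state among samples from the \emph{prior} and solve the resulting empirical problem, with an additive loss.
We apply their device to each \emph{posterior} of an optimal scheme, and then condition on the inserted state.
The underlying symmetry is the classical size-biasing identity for the multinomial distribution.
Our auxiliary lemmas on voting are known as well.
Lemma~\ref{lem:corr} is a form of the tight bound of \citet{Rug78} on the probability that $k$ out of $n$ events occur, a bound that also underlies the analysis of private persuasion by \citet{AB19}.
We prove it with the wrap-around rule of \citet{McN59}.
Lemma~\ref{lem:vote} restates the counting argument of \citet{Cheng15} and \citet{CG21}.

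\section{Problem Formulation}

We recall the model of \citet{CG21}.

\paragraph{District-based Elections}
A set $R$ of voters is partitioned into nonempty districts $R^d$, $d\in D$.
Each voter chooses a candidate in $C=\{c_0,c_1\}$.
Given a profile of votes $\svec\in C^R$, we write $\svec^d$ for its restriction to $R^d$.
Candidate $c_0$ \emph{wins} district $d$ with at least $K_d=\lceil |R^d|/2\rceil$ of its votes.
For $\delta\in(0,1)$, we say that $c_0$ \emph{$\delta$-wins} the district with at least $\lceil(1-\delta)K_d\rceil$ votes.
Let $K_D=\lceil |D|/2\rceil$.
We use three functions from $C^R$ to $\{0,1\}$:
\begin{itemize}
\item $\W$ indicates that $c_0$ wins at least $K_D$ districts;
\item $\W_\delta$ indicates that $c_0$ $\delta$-wins at least $K_D$ districts;
\item $\W_{\delta\delta}$ indicates that $c_0$ $\delta$-wins at least $\lceil(1-\delta)K_D\rceil$ districts.
\end{itemize}

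\paragraph{Bayesian Persuasion Framework}
The state of nature $\theta$ is drawn from a prior $\mu$ with full support on a finite set $\Theta$.
We reserve $\theta$ for this random variable and use $t$ for a fixed state.
Receiver $r\in R$ has utility $u_r(t,c)\in[0,1]$ for action $c\in C$.
The advantage of $c$ over the other action $\bar c$ is
\[
v_r(t,c)=u_r(t,c)-u_r(t,\bar c)\in[-1,1].
\]
Action $c$ is an \emph{$\eps$-best response} of $r$ to a belief $\pvec\in\Delta_\Theta$ if $\sum_t p_t\,v_r(t,c)\ge-\eps$.
At least one of the two actions has this property.
Let $B_\eps(\pvec)\subseteq C^R$ be the set of profiles in which every receiver plays an $\eps$-best response to $\pvec$.

A direct signaling scheme $\phi$ maps each state to a distribution over recommended profiles.
Its \emph{outcome} is the random pair $(\theta,\svec)$ of state and recommendation.
A receiver $r\in R^d$ observes $s_r$ if the scheme is \emph{private}, $\svec^d$ if it is \emph{semi-public}, and $\svec$ if it is \emph{public}.
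The scheme is \emph{$\eps$-persuasive} if $s_r$ is always an $\eps$-best response to the posterior of $r$, and \emph{persuasive} if this holds with $\eps=0$.\footnote{Multiplying by the probability of the observation shows that the unnormalized incentive constraints are then also violated by at most $\eps$.}
When designing a scheme, we may let the receivers see additional information along with the recommendations.
By averaging, withholding that information preserves $\eps$-persuasiveness.
A sender's utility is a family $f=\{f_t\}_{t\in\Theta}$ of functions $f_t:C^R\to[0,1]$, and the value of $\phi$ is $f(\phi)=\E[f_\theta(\svec)]$.

A belief is \emph{$q$-uniform} if it is the empirical distribution of a list of $q$ states.
The set $\Q$ of these beliefs has at most $|\Theta|^q$ elements.
Throughout, running times omit a polynomial factor in the encoding length of the numbers.

\paragraph{An Example of the Difficulty with Rare States}
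The next example shows why the usual sampling argument does not suffice.

\begin{example}
Suppose that the sender earns nothing outside a state $t$ of posterior probability $10^{-6}$.
Draw $q=100$ samples from the posterior, and suppose that their empirical distribution changes the action of some receiver with probability at most $10^{-2}$.
This gives no multiplicative guarantee.
Indeed, $t$ is sampled with probability at most $10^{-4}$, so the exceptional event might contain every sample that is worth anything to the sender.
\end{example}

What is needed is a bound on the probability of a change \emph{given the true state}.
Lemma~\ref{lem:hide} will provide it.

\section{Private Persuasion in District-based Elections}

This section is not needed for the main theorem.
It describes how to correlate events with given probabilities, which settles the private case and will be used again for semi-public signaling.

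\begin{lemma}\label{lem:corr}
For integers $1\le k\le n$ and numbers $x_1,\dots,x_n,a\in[0,1]$, consider the inequality
\begin{equation}\label{eq:corr}
\sum_{i=1}^n\min\{x_i,a\}\ge k\,a.
\end{equation}
\begin{enumerate}
\item[(i)] If $n$ events have probabilities $x_1,\dots,x_n$, and $a$ is the probability that at least $k$ of them occur, then \eqref{eq:corr} holds.
\item[(ii)] If \eqref{eq:corr} holds, one can efficiently find sets $I_1,\dots,I_n\subseteq[0,1)$ of lengths $x_1,\dots,x_n$, each made of at most two intervals, such that every point of $[0,a)$ lies in at least $k$ of them.
\end{enumerate}
\end{lemma}

Inequality~\eqref{eq:corr} can be used in a linear program: replace each minimum with a variable bounded above by both of its arguments.
We apply it once to the voters and once to the districts.
In state $t$, the variables $x_{r,t}$, $w_{d,t}$, and $a_t$ stand for the probabilities that $c_0$ gets the vote of $r$, wins district $d$, and wins the election.
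\begin{subequations}\label{lp:private}
\begin{align}
\max_{x,w,a\text{ with entries in }[0,1]}\quad&\sum_t\mu_t\,a_t\\
\text{s.t.}\quad&\sum_t\mu_t\,x_{r,t}\,v_r(t,c_0)\ge0&&\forall r\label{eq:ic0}\\
&\sum_t\mu_t\,(1-x_{r,t})\,v_r(t,c_1)\ge0&&\forall r\label{eq:ic1}\\
&\sum_{r\in R^d}\min\{x_{r,t},w_{d,t}\}\ge K_d\,w_{d,t}&&\forall d,t\label{eq:inner}\\
&\sum_{d\in D}\min\{w_{d,t},a_t\}\ge K_D\,a_t&&\forall t\label{eq:outer}
\end{align}
\end{subequations}

\begin{theorem}\label{th:private}
A persuasive private scheme maximizing $\W(\phi)$ can be computed in polynomial time from LP~\eqref{lp:private}.
\end{theorem}

\section{Public and Semi-public Persuasion in District-based Elections}\label{sec:public}

We first prove the main theorem, which concerns general sender's utilities, and then apply the method to elections.

\paragraph{Comparative Stability and Public Signaling Schemes}
The hypothesis of the theorem is the following property.

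\begin{definition}[\citealp{CG21}]\label{def:stable}
A random profile $\yvec$ is \emph{$\alpha$-noisy} around a fixed profile $\svec$ if $\Pr(y_r\ne s_r)\le\alpha$ for each $r\in R$.
A utility $g$ is \emph{$\beta$-stable compared with} a utility $h$ if
\[
\E[g_t(\yvec)]\ge(1-\alpha\beta)\,h_t(\svec)
\]
whenever $t\in\Theta$, $\svec\in C^R$, $\alpha\in(0,1]$, and $\yvec$ is $\alpha$-noisy around $\svec$.
\end{definition}

We use the inequality of \citet{Hoe63} in this form: if $X_1,\dots,X_n\in[-1,1]$ are independent and have nonnegative means, then $\Pr(\sum_iX_i\le-\lambda)\le e^{-\lambda^2/(2n)}$ for all $\lambda\ge0$.

The next lemma turns any persuasive scheme into one with $q$-uniform posteriors.
It changes each recommendation with small probability, whatever the true state is.

\begin{lemma}\label{lem:hide}
Let $\eps>0$, $\alpha\in(0,1]$, and $q=\lceil2\ln(e/\alpha)/\eps^2\rceil$.
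Let $(\theta,\svec)$ be the outcome of a persuasive public scheme.
Then there are a random belief $\tp\in\Q$ and a random profile $\yvec\in B_\eps(\tp)$, defined jointly with $(\theta,\svec)$, such that:
\begin{enumerate}
\item[(a)] $\Pr(\theta=t\mid\tp,\yvec)=\tilde p_t$ for every $t\in\Theta$;
\item[(b)] $\Pr(y_r\ne s_r\mid\theta,\svec)\le\alpha$ for every $r\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\theta_1=\theta$.
Given $(\theta,\svec)$, draw $\theta_2,\dots,\theta_q$ independently from the posterior induced by $\svec$.
Let $\tp$ be the empirical distribution of $\theta_1,\dots,\theta_q$.
Let $y_r=s_r$ if this is an $\eps$-best response to $\tp$, and let $y_r$ be the other action if it is not.
Then $\yvec\in B_\eps(\tp)$.

(a) Given $\svec$, the states $\theta_1,\dots,\theta_q$ are i.i.d., and permuting them does not change $\tp$.
Hence the $q$ numbers $\Pr(\theta_i=t\mid\svec,\tp)$ are equal.
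Their average is $\tilde p_t$ by the definition of $\tp$, so $\Pr(\theta=t\mid\svec,\tp)=\tilde p_t$.
The claim follows because $\yvec$ is a function of $(\svec,\tp)$.

(b) If $\eps\ge1$, then $\yvec=\svec$.
So assume $\eps<1$, which gives $q\eps>1$.
Condition on $(\theta,\svec)$ and put $X_i=v_r(\theta_i,s_r)$.
The variables $X_2,\dots,X_q$ are independent, and their means are nonnegative by persuasiveness.
If $y_r\ne s_r$, then $X_1+\dots+X_q<-q\eps$.
As $X_1\ge-1$, this forces $X_2+\dots+X_q<-(q\eps-1)$.
By Hoeffding's inequality, this has probability at most
\[
\exp\left(-\frac{(q\eps-1)^2}{2q}\right)\le\exp\left(1-\frac{q\eps^2}{2}\right)\le\alpha.\qedhere
\]
\end{proof}

For a belief $\pvec$, define
\[
G(\pvec)=\max_{\yvec\in B_\eps(\pvec)}\sum_tp_t\,g_t(\yvec),
\]
and let $\bvec^{\pvec}$ be a maximizer, that is, the $\eps$-best response with ties broken for the sender.
The algorithm of \citet{CG21} takes $\bvec^{\pvec}$ and $G(\pvec)$ as available, and so does ours.
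They are easy to compute for elections.
For general $g$, some such convention is unavoidable (Proposition~\ref{prop:oracle} in the appendix).

\begin{theorem}\label{th:main}
Let $\beta,\eps>0$ and $\eta\in(0,1]$, and let $g,h$ be state-dependent utilities with $g$ $\beta$-stable compared with $h$.
Put $\alpha=\eta\min\{1,1/\beta\}$ and $q=\lceil2\ln(e/\alpha)/\eps^2\rceil$.
In time $\mathrm{poly}(|R|\,|\Theta|^q)$, one can compute an $\eps$-persuasive public scheme $\phi_\eps$ such that
\[
g(\phi_\eps)\ge(1-\eta)\,h(\phi)\qquad\text{for every persuasive public scheme }\phi.
\]
\end{theorem}

\begin{proof}
Solve the linear program
\begin{equation}\label{lp:public}
\max_{\gamma\in\Delta_\Q}\ \sum_{\pvec\in\Q}\gamma_\pvec\,G(\pvec)\qquad\text{s.t.}\qquad\sum_{\pvec\in\Q}\gamma_\pvec\,\pvec=\mu.
\end{equation}
In state $t$, the scheme $\phi_\eps$ announces $\pvec$ with probability $\gamma_\pvec\,p_t/\mu_t$ and recommends $\bvec^\pvec$.
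By Bayes' rule, this announcement has probability $\gamma_\pvec$ and induces the posterior $\pvec$.
Thus $\phi_\eps$ is $\eps$-persuasive, and $g(\phi_\eps)$ is the optimum of LP~\eqref{lp:public}.

Now apply Lemma~\ref{lem:hide} to the outcome $(\theta,\svec)$ of $\phi$.
By (a), $\E[\tp]=\mu$, so the law of $\tp$ is feasible for LP~\eqref{lp:public}.
Therefore
\[
g(\phi_\eps)\ \ge\ \E[G(\tp)]\ \ge\ \E\Big[\sum_t\tilde p_t\,g_t(\yvec)\Big]
\ \overset{\text{(a)}}{=}\ \E[g_\theta(\yvec)]
\ \overset{\text{(b)}}{\ge}\ (1-\alpha\beta)\,\E[h_\theta(\svec)].
\]
The second step uses $\yvec\in B_\eps(\tp)$, and the last one applies Definition~\ref{def:stable} conditionally on $(\theta,\svec)$.
Since $\alpha\beta\le\eta$, the proof is complete.
\end{proof}

\citet{CG21} state the exponent as $\log(1/\alpha)/\eps^2$, suppressing the constants in their sample size $32\ln(4/\alpha)/\eps^2$.
Before rounding, our $q$ is at least $16$ times smaller than that sample size.

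\paragraph{Comparative Stability of Voting Functions}
Each level of relaxed majority voting costs one application of Markov's inequality, and hence a factor $1/\delta$.

\begin{lemma}\label{lem:vote}
Let $\delta\in(0,1)$.
If $c_0$ wins district $d$ under $\svec^d$ and $\yvec^d$ is $\alpha$-noisy around $\svec^d$, then $c_0$ $\delta$-wins $d$ under $\yvec^d$ with probability at least $1-\alpha/\delta$.
Moreover, $\W_{\delta\delta}$ is $1/\delta^2$-stable compared with $\W$.
\end{lemma}

\paragraph{Computing Public and Semi-public Signaling Schemes in District-based Elections}
An extra vote for $c_0$ never decreases $\W_{\delta\delta}$.
We can therefore take $\bvec^\pvec$ to recommend $c_0$ exactly to the voters for whom it is an $\eps$-best response to $\pvec$.
Theorem~\ref{th:main} and Lemma~\ref{lem:vote} then give the following.

\begin{corollary}\label{cor:public}
Let $\eps>0$, $\delta\in(0,1)$, $\eta\in(0,1]$, and $q=\lceil2\ln(e/(\eta\delta^2))/\eps^2\rceil$.
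In time $\mathrm{poly}(|R|\,|\Theta|^q)$, one can compute an $\eps$-persuasive public scheme $\phi_\eps$ with $\W_{\delta\delta}(\phi_\eps)\ge(1-\eta)\,\W(\phi)$ for every persuasive public scheme $\phi$.
\end{corollary}

With semi-public signals, the threshold on the number of districts need not be relaxed.
Since Lemma~\ref{lem:hide}(b) holds given the state, each district keeps a $1-\eta$ fraction of its winning probability in every state.
Since \eqref{eq:corr} is homogeneous, the districts can be correlated so that this factor is paid only once.
Let $\Q_d$ be the set of beliefs $\pvec\in\Q$ such that $c_0$ $\delta$-wins district $d$ under $\bvec^\pvec$.
The algorithm solves the following linear program.
\begin{subequations}\label{lp:semi}
\begin{align}
\max_{\gamma^d\in\Delta_\Q,\ w,\ a\in[0,1]^\Theta}\quad&\sum_t\mu_t\,a_t\\
\text{s.t.}\quad&\sum_{\pvec\in\Q}\gamma^d_\pvec\,\pvec=\mu&&\forall d\label{eq:bayes}\\
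&w_{d,t}=\sum_{\pvec\in\Q_d}\gamma^d_\pvec\,p_t/\mu_t&&\forall d,t\label{eq:w}\\
&\sum_{d\in D}\min\{w_{d,t},a_t\}\ge K_D\,a_t&&\forall t\label{eq:agg}
\end{align}
\end{subequations}

\begin{theorem}\label{th:semi}
Let $\eps>0$, $\delta\in(0,1)$, $\eta\in(0,1]$, and $q=\lceil2\ln(e/(\eta\delta))/\eps^2\rceil$.
In time $\mathrm{poly}(|R|\,|\Theta|^q)$, one can compute an $\eps$-persuasive semi-public scheme $\phi_\eps$ with $\W_\delta(\phi_\eps)\ge(1-\eta)\,\W(\phi)$ for every persuasive semi-public scheme $\phi$.
\end{theorem}

\section{Conclusions and Future Works}

Once the true state is treated as one of the samples, dependence of the sender's utility on the state affects a single term of a sum of $q$ bounded variables.
This is why one tail bound suffices, and why small probabilities need no special treatment.
It would be interesting to find the right dependence on $\eps$ in the exponent for district-based elections.
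Another direction is to apply the construction to communication channels whose audiences overlap.

\appendix

\section{Omitted Proofs on ``Private Persuasion''}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
(i) Call the events $E_1,\dots,E_n$, and let $A$ be the event that at least $k$ of them occur.
Then $k\,a\le\sum_i\Pr(E_i\cap A)\le\sum_i\min\{x_i,a\}$.

(ii) If $a=0$, take $I_i=[0,x_i)$.
Otherwise, place half-open intervals of lengths $\min\{x_i,a\}$ end to end, starting at $0$, and let $I_i\subseteq[0,a)$ be the $i$-th interval reduced modulo $a$.
The intervals cover $[0,ka)$ and none is longer than $a$.
So, for $z\in[0,a)$, the points $z,z+a,\dots,z+(k-1)a$ lie in $k$ different intervals, and $z$ lies in $k$ of the sets $I_i$.
Finally, whenever $x_i>a$, enlarge $I_i=[0,a)$ to $[0,x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:private}]
Given a persuasive private scheme, set $x,w,a$ to the probabilities they stand for.
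Constraints~\eqref{eq:ic0} and~\eqref{eq:ic1} express persuasiveness, while \eqref{eq:inner} and~\eqref{eq:outer} hold by Lemma~\ref{lem:corr}(i).
Hence the optimum of LP~\eqref{lp:private} is at least the value of the scheme.

Conversely, take an optimal solution and fix a state $t$.
Lemma~\ref{lem:corr}(ii) gives sets $I_d$ of lengths $w_{d,t}$ that cover $[0,a_t)$ at least $K_D$ times.
For each $d$, it also gives sets $J_r$, $r\in R^d$, of lengths $x_{r,t}$ that cover $[0,w_{d,t})$ at least $K_d$ times.
Let $T_d$ be a bijection of $[0,1)$ that cuts it at the endpoints of $I_d$ and translates the pieces so that $I_d$ is sent to $[0,w_{d,t})$.
Draw $U$ uniformly from $[0,1)$, and recommend $c_0$ to $r\in R^d$ exactly when $T_d(U)\in J_r$.

Since $T_d(U)$ is uniform, $r$ is recommended $c_0$ with probability $x_{r,t}$, so the scheme is persuasive.
If $U\in I_d$, then $c_0$ wins district $d$.
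Thus $c_0$ wins the election whenever $U<a_t$.
The recommendation is a step function of $U$ with $O(|R|)$ steps, so the scheme can be listed in polynomial time.
\end{proof}

\section{Omitted Proofs on ``Comparative Stability and Public Signaling Schemes''}

The next observation is not used in any other proof.
It explains why Theorem~\ref{th:main}, here as in its original form, must be read with access to the receivers' response $\bvec^\pvec$.

\begin{proposition}\label{prop:oracle}
Fix $\eta<1/2$.
An algorithm that can only evaluate $g$ and $h$ at given profiles needs $e^{\Omega(|R|)}$ evaluations to meet the guarantee of Theorem~\ref{th:main}, even with one state, $g=h$, and $\beta=4$.
\end{proposition}

\begin{proof}
Let all the $n=|R|$ receivers be indifferent between their actions.
Choose $\svec^*$ uniformly at random, and set $g(\svec)=\max\{1/2,\,1-2\,\mathrm{dist}(\svec,\svec^*)/n\}$, where $\mathrm{dist}$ is the Hamming distance.
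The optimum is $1$.
If $\yvec$ is $\alpha$-noisy around $\svec$, then $\E[g(\yvec)]\ge g(\svec)-2\alpha\ge(1-4\alpha)\,g(\svec)$, so $g$ is $4$-stable compared with itself.

By Hoeffding's inequality, a profile chosen independently of $\svec^*$ has value above $1/2$ with probability at most $e^{-n/8}$.
Run an algorithm that makes at most $N$ evaluations, answering $1/2$ to each, and draw a profile from the scheme it returns.
With probability at least $1-(N+1)e^{-n/8}$, all the answers are correct and the profile has value $1/2$.
So the expected value attained by the algorithm is at most $1/2+(N+1)e^{-n/8}$.
\end{proof}

\section{Omitted Proofs on ``Comparative Stability of Voting Functions''}

\begin{proof}[Proof of Lemma~\ref{lem:vote}]
Suppose that each of $K$ items is lost with probability at most $\rho$.
If fewer than $\lceil(1-\delta)K\rceil$ remain, then more than $\delta K$ are lost.
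By Markov's inequality, this has probability at most $\rho/\delta$.
For the first claim, take as items $K_d$ votes for $c_0$ in $\svec^d$, with $\rho=\alpha$.
For the second, there is nothing to prove if $\W(\svec)=0$.
Otherwise, take as items $K_D$ districts won under $\svec$, and call one lost if it is not $\delta$-won under $\yvec$.
By the first claim, we can use $\rho=\alpha/\delta$.
\end{proof}

\section{Omitted Proofs on ``Computing a Semi-public Signaling Scheme''}

\begin{proof}[Proof of Theorem~\ref{th:semi}]
First, we bound the optimum of LP~\eqref{lp:semi} from below.
Let $(\theta,\svec)$ be the outcome of a persuasive semi-public scheme $\phi$.
Given $\theta=t$, let $w^*_{d,t}$ and $a^*_t$ be the probabilities that $c_0$ wins district $d$ and the election.
For each $d$, the pair $(\theta,\svec^d)$ is the outcome of a persuasive public scheme for the receivers in $R^d$.
Apply Lemma~\ref{lem:hide} to it with $\alpha=\eta\delta$, obtaining $(\tp^d,\yvec^d)$.
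Let $\gamma^d$ be the law of $\tp^d$, and define $w_{d,t}$ by~\eqref{eq:w}.

By (a), Constraint~\eqref{eq:bayes} holds and $w_{d,t}=\Pr(\tp^d\in\Q_d\mid\theta=t)$.
The votes in $\yvec^d$ are $\eps$-best responses to $\tp^d$, so $\tp^d\in\Q_d$ whenever $c_0$ $\delta$-wins $d$ under $\yvec^d$.
Hence (b) and Lemma~\ref{lem:vote}, applied conditionally on $(\theta,\svec^d)$, give $w_{d,t}\ge(1-\eta)\,w^*_{d,t}$.
Set $a_t=(1-\eta)\,a^*_t$.
By Lemma~\ref{lem:corr}(i),
\[
\sum_d\min\{w_{d,t},a_t\}\ge(1-\eta)\sum_d\min\{w^*_{d,t},a^*_t\}\ge K_D\,a_t.
\]
So the solution is feasible, and its value is $(1-\eta)\,\W(\phi)$.

Second, we turn an optimal solution into a scheme.
In state $t$, Constraint~\eqref{eq:agg} and Lemma~\ref{lem:corr}(ii) give sets $I_d$ of lengths $w_{d,t}$ that cover $[0,a_t)$ at least $K_D$ times.
For each $d$, cut $I_d$ from left to right into cells indexed by $\pvec\in\Q_d$, and cut its complement in $[0,1)$ into cells indexed by $\pvec\in\Q\setminus\Q_d$.
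Give cell $\pvec$ the length $\gamma^d_\pvec\,p_t/\mu_t$, which is possible by \eqref{eq:bayes} and~\eqref{eq:w}.
Draw a single uniform $U\in[0,1)$.
Announce to district $d$ the index $\pvec$ of its cell containing $U$, and recommend $\bvec^\pvec$ restricted to $R^d$.

By Bayes' rule, the posterior in that district is $\pvec$, so the scheme is $\eps$-persuasive.
If $U<a_t$, then $U\in I_d$ for at least $K_D$ districts, and $c_0$ $\delta$-wins each of them.
Thus $\W_\delta(\phi_\eps)\ge\sum_t\mu_t\,a_t\ge(1-\eta)\,\W(\phi)$.
In each state, the recommendation is a step function of $U$ with $O(|D|\,|\Q|)$ steps.
Both the linear program and the scheme therefore have size $\mathrm{poly}(|R|\,|\Theta|^q)$.
\end{proof}

\end{document}
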